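# A short proof that reduced pipe dreams form a lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubey conjectured that generalized chute moves make the reduced pipe dreams of a permutation into a lattice. This was proved in 2025 by Axelrod-Freed, Defant, Mularczyk, Nguyen and Tung, and independently by Billey, McCausland and Minnerath. We give a short, self-contained proof that only follows pipes and counts their turns.

## 1. Introduction

Index cells by matrix coordinates $(i,j)$, and let pipes travel north and east. In a *cross* tile $+$, both pipes go straight. In a *bump* tile $\bullet$, the pipe from the west turns north and the pipe from the south turns east. We call the latter a *right turn*. A tiling is *reduced* if no two pipes cross twice.

Let $w\in S_n$, and put $w(i)=i$ for $i>n$. The set $\mathrm{RPD}(w)$ of *reduced pipe dreams* consists of the reduced tilings of $\mathbb Z_{>0}^2$ in which the pipe entering row $i$ from the west leaves at the top of column $w(i)$.

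A *ladder* of a tiling $D$ is a rectangle $R=[h,i]\times[j,k]$, with $h<i$ and $j<k$, whose bumps are exactly its NW, NE and SE corners. The *move* at $R$ exchanges the SW and NE tiles, giving a tiling $D^R$:

$$
\begin{matrix}\bullet&+&+&\bullet\\ +&+&+&+\\ +&+&+&\bullet\end{matrix}
\quad\longrightarrow\quad
\begin{matrix}\bullet&+&+&+\\ +&+&+&+\\ \bullet&+&+&\bullet\end{matrix}
$$

These are the generalized ladder moves, and their inverses are the generalized chute moves. Write $D\le E$ if a sequence of moves leads from $D$ to $E$.

**Theorem.** *For every $w\in S_n$, the poset $(\mathrm{RPD}(w),\le)$ is a lattice.*

### Previous work

Rubey [9] introduced these moves, extending those of Bergeron and Billey [4], and conjectured the theorem. Ceballos, Padrol and Sarmiento [7] proved the cases that give $\nu$-Tamari lattices. I know of two proofs in general, both summarized in [2].

* Axelrod-Freed, Defant, Mularczyk, Nguyen and Tung [3, §§3–7] develop a calculus of increments on the inversions tableaux of [1]. They use it to identify $\le$ with the componentwise order on Lehmer tableaux. They then deduce the theorem with the help of a "triforce embedding" into pipe dreams for $S_{2n}$. They also prove that the lattice is semidistributive and polygonal.
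* Billey, McCausland and Minnerath [5, §§3–4] construct composite move operators $\mathcal M_{ij}$. They prove an explicit formula, a minimality property and commutation rules for them, and verify a recursion for joins by nested inductions. In [5, §5] they also obtain a componentwise description of $\le$.

### What is new

The contribution is a simpler proof of the theorem. As in [3], we describe the order by coordinates and then study two moves at a time. There are two simplifications.

1. The coordinate description (Proposition 2) is proved directly. The next move from $D$ towards $E$ is located by looking at a single row of $E$. No tableau calculus or composite operator is needed.
2. We work on a square board, where reflection in the SW–NE diagonal is an order-preserving symmetry. This replaces the triforce embedding and leaves two configurations of two moves. In each, the join is one further move away (Lemma 3).

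Several ideas are borrowed. Our coordinates are the entries of the pipe dream tableaux of [5] minus one, and are a version of the Lehmer tableaux of [1]. Starting from the first cell where two pipe dreams differ is an idea from [5]. The two configurations are the diamond and pentagon of [3], and also occur in [5, §3]. The last step is the local lattice criterion of Björner, Edelman and Ziegler [6], which we prove in the manner of Newman's lemma [8]. No result from these papers is assumed.

## 2. The square board and turn counts

Consider reduced tilings of the square $Q=[1,n]^2$. Pipes enter through the west and south sides and exit through the north and east sides. We name each pipe by its entry. A *class* is the set of all reduced tilings of $Q$ with a given matching of entries to exits.

Two pipes exchange their northwest–southeast order exactly when they cross, and the one arriving on the northwest side is horizontal. So in a reduced tiling the endpoints determine which pipes cross, and which of the two is vertical. Hence the set

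$$I=\{(x,y): \text{pipes } x \text{ and } y \text{ cross, with } x \text{ vertical}\}$$

is the same for all tilings in a class.

**Moves preserve classes.** Let $x$ be the vertical pipe and $y$ the horizontal pipe at the SW corner of a ladder $R$. Then $x$ follows the west and north sides of $R$, while $y$ follows the south and east sides. They meet again at the NE corner. The move exchanges these two routes and changes nothing else. Any other pipe that crosses one route goes straight through $R$ and crosses the other. So the endpoints are unchanged, and each pair of pipes crosses as often as before.

**The set $\mathrm{RPD}(w)$ is a class.** A pipe entering in a row $m>n$ belongs to no inversion of $w$, so it crosses nothing. These pipes therefore fill all cells with $i+j>n$ with bumps. Thus all crosses lie in $Q$, and so do all moves. Since the tiling outside $Q$ is fixed, prescribing $w$ is the same as prescribing the matching on $Q$.

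**Reflection.** The map $(i,j)\mapsto(n+1-j,\,n+1-i)$ preserves both kinds of tile and interchanges horizontal and vertical. It sends ladders to ladders, interchanging NW and SE corners and preserving SW and NE corners. So it maps each class bijectively onto a class, and preserves $\le$ in both directions.

For a tiling $D$ in a class, define $v_D\in\mathbb Z_{\ge0}^I$ by

$$v_D(x,y)=\text{the number of right turns that $x$ makes before it crosses $y$.}$$

We compare such vectors componentwise. For a ladder $R=[h,i]\times[j,k]$ of $D$, let $S(D,R)\subseteq I$ be the set of the $i-h$ pairs that cross in the west column of $R$. We write $\mathbf 1_S$ for the indicator vector of a set $S$.

**Lemma 1.** *We have $v_{D^R}=v_D+\mathbf 1_{S(D,R)}$. Distinct ladders of $D$ have disjoint sets $S(D,R)$.*

*Proof.* Let $x,y$ be as above. Each makes exactly one right turn in $R$, both before and after the move, so crossings outside $R$ keep their values. Inside $R$ there are three kinds of vertical pipe.

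* A pipe passing straight through $R$ makes no turn there, so its values are unchanged.
* The right turn of $y$ comes after its vertical crossings in $R$ in both tilings, so its values are unchanged.
* The right turn of $x$ moves from the NW corner, after its vertical crossings in $R$, to the SW corner, before them. These crossings are the pairs in $S(D,R)$, and each value rises by one.

For the second statement, any cross in the west column determines the ladder. Walk north to the first bump, then east to the next, then south to the next. ∎

By Lemma 1, $\le$ is a partial order. Its covers are exactly the moves: a sequence of moves from $D$ to $D^R$ starts at a ladder $R'$ with $S(D,R')\subseteq S(D,R)$, which forces $R'=R$.

## 3. Turn counts determine the order

**Proposition 2.** *For $D,E$ in the same class, $D\le E$ if and only if $v_D\le v_E$.*

*Proof.* Lemma 1 gives "only if". Suppose that $v_D\le v_E$ and $D\ne E$. It suffices to find a ladder $R$ of $D$ with $v_{D^R}\le v_E$. Indeed, repeating this step must stop because $v$ increases, and it can stop only at $E$.

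Let $i$ be the southernmost row in which $D$ and $E$ differ. Pipes never travel south, so the same pipe $x_c$ enters $(i,c)$ from the south in both tilings. Up to that point it has crossed the same pipes and made the same number $t_c$ of right turns in both. So for $F\in\{D,E\}$, and any pair $(x_c,z)\in I$ that does not cross south of row $i$:

> $(*)$ We have $v_F(x_c,z)\ge t_c$. Equality holds if and only if, in $F$, the pipe $x_c$ goes straight north from its entry into $(i,c)$ until it crosses $z$.

In particular, the inequality is strict if $F$ has a bump at $(i,c)$.

*Step 1: choose $k$, $j$ and $h$.* Let $(i,a)$ be the westernmost cell of row $i$ where $D$ and $E$ differ. The same pipe $y$ enters it from the west in both. One tiling has a cross there, and by $(*)$ the value at $(x_a,y)$ is strictly larger in the other. So $D$ has the cross and $E$ has the bump.

* In $E$ the pipe $y$ turns north out of row $i$. It has the same exit in $D$, so it also turns out of row $i$ in $D$. Let $(i,k)$ be the first bump of $D$ east of $(i,a)$.
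* Let $j$ be the **largest** index with $a\le j<k$ such that **$E$** has a bump at $(i,j)$. Note that $D$ has a cross there.
* In $E$ the pipe $x_j$ turns east out of column $j$, so it also does in $D$. Let $(h,j)$ be the first bump of $D$ north of $(i,j)$.

*Step 2: for $j<c<k$, the cells $(h,c),\dots,(i,c)$ are crosses of $D$.* In $E$, the pipe $x_j$ turns right at $(i,j)$ and, by the choice of $j$, crosses $x_c$ at $(i,c)$. Hence

$$v_D(x_c,x_j)\le v_E(x_c,x_j)=t_c .$$

By $(*)$, in $D$ the pipe $x_c$ goes straight north until it crosses $x_j$. But in $D$ the pipe $x_j$ stays in column $j$ until row $h$. So this crossing is in row $h$ or farther north, which proves the claim.

*Step 3: the move.* Let $p$ be the smallest index with $h<p\le i$ such that $D$ has a bump at $(p,k)$. It exists because $(i,k)$ is a bump. Put $R=[h,p]\times[j,k]$.

In $D$, the NW and SE corners of $R$ are bumps, and all its other cells, except possibly the NE corner, are crosses. The two pipes that cross at the SW corner therefore meet again at the NE corner. Since $D$ is reduced, that corner is a bump. So $R$ is a ladder.

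By Lemma 1, the move at $R$ changes only the values at the pairs $(x_j,z)\in S(D,R)$, raising each from $t_j$ to $t_j+1$. These pairs do not cross south of row $i$, and $E$ has a bump at $(i,j)$. So $(*)$ gives $v_E(x_j,z)\ge t_j+1$. Hence $v_{D^R}\le v_E$. ∎

## 4. Two moves have a join

**Lemma 3.** *Let $R_1,R_2$ be distinct ladders of a reduced tiling $D$ of $Q$. Then $D_1=D^{R_1}$ and $D_2=D^{R_2}$ have a least upper bound in the class of $D$.*

*Proof.* The NE corner determines a ladder, by walking west and south to the first bumps. So if the NE corner of one of our ladders lies in the other then, being a bump, it is the NW or SE corner of the other. The statement is invariant under reflection and under exchanging $R_1$ and $R_2$. We may therefore assume that one of the following holds.

* **(a)** Neither ladder contains the NE corner of the other.
* **(b)** The NE corner of $R_1$ is the NW corner of $R_2$.

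The sets $S_1=S(D,R_1)$ and $S_2=S(D,R_2)$ are disjoint, so the componentwise maximum of $v_{D_1}$ and $v_{D_2}$ is

$$u=v_D+\mathbf 1_{S_1}+\mathbf 1_{S_2}.$$

By Proposition 2, it suffices to find $J$ in the class with $v_J=u$.

*Case (a).* Suppose the SW corner of $R_1$ lies in $R_2$. Walking north from it we meet no bump before the top row of $R_2$, and walking east we meet none before the last column of $R_2$. Then $R_1$ contains the NE corner of $R_2$, contrary to (a). Likewise the SW corner of $R_2$ does not lie in $R_1$.

So neither move changes a tile of the other ladder. Performing both, in either order, gives the same tiling $J$. Since $J\ge D_1$ and $J\ge D_2$, we have $v_J\ge u$. A move raises the coordinate sum by the number of rows of its ladder minus one, so $v_J$ and $u$ have the same sum. Hence $v_J=u$.

*Case (b).* Write $R_1=[h,i]\times[j,k]$ and $R_2=[h,p]\times[k,l]$. The cell $(i,k)$ is a bump, while $(h+1,k),\dots,(p,k)$ are crosses, so $p<i$. The move at $R_1$ makes $(h,k)$ a cross, and so $R'=[h,p]\times[j,l]$ is a ladder of $D_1$. Put $J=D_1^{R'}$. For example:

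$$
\underset{\textstyle D}{\begin{matrix}\bullet&+&\bullet&+&\bullet\\ +&+&+&+&\bullet\\ +&+&\bullet&&\end{matrix}}
\quad\xrightarrow{\;R_1\;}\quad
\underset{\textstyle D_1}{\begin{matrix}\bullet&+&+&+&\bullet\\ +&+&+&+&\bullet\\ \bullet&+&\bullet&&\end{matrix}}
\quad\xrightarrow{\;R'\;}\quad
\underset{\textstyle J}{\begin{matrix}\bullet&+&+&+&+\\ \bullet&+&+&+&\bullet\\ \bullet&+&\bullet&&\end{matrix}}
$$

The pipe that climbs the east side of $R_1$ in $D$ climbs its west side in $D_1$. In rows $h+1,\dots,p$ it crosses the same horizontal pipes in both tilings. Thus $S(D_1,R')=S_2$, and Lemma 1 gives $v_J=u$. ∎

## 5. Proof of the theorem

**There is a least element.** Let $c_i=\#\{m>i: w(m)<w(i)\}$. Let $B$ be the tiling whose crosses are the first $c_i$ cells of each row $i$; this is the bottom pipe dream of [4]. The pipe entering row $i$ is horizontal at exactly these $c_i$ crosses, where it meets distinct pipes that entered farther south. So $B$ is reduced, and its permutation has Lehmer code $(c_i)$. That is, $B\in\mathrm{RPD}(w)$.

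At every cross of $B$ the horizontal pipe has not yet turned, so the reflection of $B$ has $v=0$. By Proposition 2 it is the least element of its class. Hence $B$ is the least element of $\mathrm{RPD}(w)$.

**Every subset has a meet.** Let $\mathcal A\subseteq\mathrm{RPD}(w)$, possibly empty, and let $X$ be the set of its common lower bounds. Then $X$ is finite and contains $B$. We show by downward induction that each $D\in X$ lies below only one maximal element of $X$.

This is clear if $D$ is maximal. Otherwise, let $M_1,M_2$ be maximal elements of $X$ above $D$. Choose $D_1\le M_1$ and $D_2\le M_2$, each one move above $D$. Both lie in $X$. They have a join $J$, by Lemma 3 or because they are equal. Every element of $\mathcal A$ is above both $D_1$ and $D_2$, so $J\in X$. Let $M\ge J$ be maximal in $X$. The induction hypothesis for $D_1$ and for $D_2$ gives $M_1=M=M_2$.

Taking $D=B$ shows that $X$ has a unique maximal element, which is the meet of $\mathcal A$. Finally, the join of two elements is the meet of the set of their common upper bounds. So $\mathrm{RPD}(w)$ is a lattice. ∎

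**Remark.** The proof also computes meets and joins. Start at $B$ and make moves, in any order, as long as $v\le\min(v_D,v_E)$ can be maintained. By Proposition 2 and the theorem, the process ends at $D\wedge E$. Dually, inverse moves from the greatest element that maintain $v\ge\max(v_D,v_E)$ end at $D\vee E$.
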